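# Sharp crossing estimates for analytic lattice dispersion relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every real-analytic dispersion relation and with no assumption on its critical points, whether the basic bound on the three-resolvent crossing integral can be improved by a power. Under Lukkarinen's regularity assumption we raise his exponent $1/(3n_0(n_0+1))$ to $\min(1/2,2/m)$, where $m\le n_0$ is the order of contact with hyperplanes. This is optimal for each $m\ge4$. In three dimensions the exact exponent is $3/4$ for the discrete Laplacian and $5/6$ for a generic dispersion relation.

## 1. Introduction

Let $\omega$ be a nonconstant real-analytic function on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. For $\alpha\in\mathbb R^3$, $k_0\in\mathbb T^d$ and $0<\beta\le1$, put $k_3=k_1-k_2+k_0$ and
$$I(\alpha,k_0,\beta)=\iint\frac{dk_1\,dk_2}{\prod_{j=1}^3|\alpha_j-\omega(k_j)+i\beta|},\qquad I(\beta)=\sup_{\alpha,k_0}I(\alpha,k_0,\beta).$$
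Let $\gamma^*$ be the supremum of all real $\gamma$ with $I(\beta)=O(\beta^{\gamma-1})$. We write $X\lesssim Y$ for $X\le CY$. We write $X\lessapprox Y$ if a fixed power of $\log(2/\beta)$ is also allowed, or of $\log(2/\eta)$ when the small parameter is $\eta$.

The *basic estimate* bounds one resolvent by $\beta^{-1}$ and integrates the other two. Following [L], $\omega$ is *semi-dispersive* if $\sup_a\int|a-\omega+i\beta|^{-1}\lessapprox1$. It *suppresses crossings* if $\gamma^*>0$.

### Previous results

Lukkarinen [L] assumes that $d\ge3$ and
$$\int_{|\nabla\omega|\ge s}|\nabla\omega|^{-3}\,dk\le C\log^{p}(2/s)\qquad(0<s\le1).\tag{L}$$
This holds for Morse functions and implies semi-dispersivity. He proves that, under (L), $\omega$ suppresses crossings if and only if it is not constant on any affine hyperplane. His bound is
$$\gamma^*\ge\frac1{3n_0(n_0+1)}.$$
Here $n_0$ is such that for every $k$ and every unit vector $u$ there are $v\perp u$ and $2\le j\le n_0$ with $(v\cdot\nabla)^j\omega(k)\ne0$. Such an $n_0$ exists by [L, Theorem 6.1]. I know of no later improvement for general $\omega$.

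For $\omega_{\rm nn}(k)=\sum_j(1-\cos k_j)$ in $d=3$, T. Chen [C] proved $\gamma^*\ge1/5$, and Erdős, Salmhofer and Yau [ESY] proved $\gamma^*\ge1/4$. The two-denominator method of [ESY] cannot go beyond $1/2$; see [ES, §2.3].

Pointwise Fourier decay of the level-surface measures of $\omega_{\rm nn}$ is studied in [ES, T, CS] for $d=3$, and by Y. Chen [Ch] for $d\ge4$. Through Plancherel's theorem, uniform decay of order $a$ gives the exponent $\min(a,1)$. For $d=3$ these decay estimates have $a\le3/4$ at the non-convex levels, and they exclude the critical energies.

### New results

Let $Q=[-3\pi,3\pi]^d$ and $E(a,\eta)=\{k\in Q:|\omega(k)-a|\le\eta\}$. Define
$$\theta=\sup\{t:\ \sup_a|E(a,\eta)|=O(\eta^t)\}\le1.$$
The basic estimate gives exactly $\gamma^*\ge2\theta-2$. Semi-dispersive relations have $\theta=1$.

Call $w\in[0,\infty)^d$ *admissible* if, for some $k$ and some $T\in GL_d(\mathbb R)$, every nonconstant monomial $x^\nu$ in the Taylor series of $\omega(k+Tx)$ satisfies $w\cdot\nu\ge1$. Put $|w|=\sum w_i$ and
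$$\kappa=\inf\{|w|:w\text{ admissible}\}.$$
Thus $1/\kappa$ is the largest Newton distance in affine coordinates; compare the linear height of [IM]. A critical point shows that $\kappa\le d/2$. Constancy on a hyperplane means that $(1,0,\dots,0)$ is admissible.

**Theorem 1 (no regularity assumption).** For every $d$ and $\omega$, the infimum defining $\kappa$ is attained, $\kappa\ge\theta$, and
$$2\theta+\frac{\kappa-\theta}{d^2+2d-2}\ \le\ 2+\gamma^*\ \le\ 2\kappa .$$
Hence the basic estimate can be improved by a power if and only if $\kappa>\theta$. In particular, a semi-dispersive $\omega$ suppresses crossings if and only if no admissible $w$ has $|w|=1$.

Without (L) the hyperplane criterion is false, even for semi-dispersive $\omega$; see §4.

Let $m$ be the least integer such that for every $k$ and every unit $u$ there are $v\perp u$ and $1\le j\le m$ with $(v\cdot\nabla)^j\omega(k)\ne0$. Clearly $m\le n_0$.

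**Theorem 2 (optimal exponent under (L)).** Let $d\ge3$. If $\omega$ satisfies (L) and is not constant on any affine hyperplane, then
$$I(\beta)\lessapprox\beta^{\min(1/2,\,2/m)-1}.$$
For each $d\ge3$ and each $m\ge4$, some Morse trigonometric polynomial with that value of $m$ has $I(\beta)\gtrsim\beta^{2/m-1}$.

**Theorem 3 (exact exponents).** Let $d=3$.

(a) For $\omega_{\rm nn}$ one has $\beta^{-1/4}\lesssim I(\beta)\lessapprox\beta^{-1/4}$, so $\gamma^*=3/4$. More precisely, with $\Delta(a)=\min(1,|a-2|,|a-4|)$,
$$I(\alpha,k_0,\beta)\lessapprox\prod_{j=1}^3(\beta+\Delta(\alpha_j))^{-1/12}.$$

(b) Every Morse $\omega$ has $I(\beta)\gtrsim\beta^{-1/6}$. For each $M\ge4$, almost every real trigonometric polynomial of degree at most $M$ in each variable is Morse and has $I(\beta)\lessapprox\beta^{-1/6}$, so that $\gamma^*=5/6$.

The proof of (a) also gives $I(\beta)\lessapprox1$ for $\omega_{\rm nn}$ in all dimensions $d\ge4$, as the decay rates in [Ch] would suggest. I do not claim optimality of the logarithms, of the coefficient $1/(d^2+2d-2)$, or of Theorem 2 for $m\le3$.

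The main new tool for Theorems 2 and 3 is the visibility inequality of §3.

## 2. Preliminaries

For a bounded set $E\subset\mathbb R^d$, write $\widehat{1_E}(\xi)=\int_Ee^{-ix\cdot\xi}dx$ and
$$N(E)=\int|\widehat{1_E}|^3,\qquad B(E)=\big|\{(x,y):\text{the segment }[x,y]\text{ lies in }E\}\big|.$$
The ratio $B(E)/|E|^2$ is known as Beer's index of convexity [BJVW]. Let $V(E)$ be the supremum of the volumes of rectangular boxes, of any orientation, contained in $E$. By Plancherel, $N(E)\le(2\pi)^d|E|^2$. The functional $N^{1/3}$ is subadditive on disjoint unions.

**Reduction to $N$.** On $Q$ we have
$$|a-\omega+i\beta|^{-1}\le2+2\sum_{\eta=2^j\beta\le1,\ j\ge0}\eta^{-1}1_{E(a,\eta)}.$$
Lift $k_0,k_1,k_2$ to $[-\pi,\pi]^d$, so that $k_3\in Q$. Fourier inversion and Hölder's inequality give $\iint\prod f_j(k_j)\lesssim\prod\|\hat f_j\|_3$. Therefore
$$I(\alpha,k_0,\beta)\lessapprox\prod_{j=1}^3\Big(1+\sup_{\beta\le\eta\le1}\eta^{-3}N(E(\alpha_j,\eta))\Big)^{1/3}.\tag{1}$$

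**Slices and cubes.** Let $E_y$ be the slices of $E$ parallel to a fixed subspace, and let $q$ run over the cubes of a grid. Then
$$N(E)\lesssim\Big(\int N(E_y)^{1/2}dy\Big)^2,\qquad N(E)\lesssim\Big(\sum_qN(E\cap q)^{1/2}\Big)^2.\tag{2}$$
The first inequality is Hausdorff–Young in $y$ followed by Minkowski's inequality.

For the second (compare [TVV, Lemma 6.1]), take rescaled bump functions $\chi_q$ equal to $1$ on $q$ and supported in $2q$. The map $(g_q)\mapsto\sum g_q*\hat\chi_q$ is bounded from $\ell^2L^2$ to $L^2$ and from $\ell^1L^\infty$ to $L^\infty$. By interpolation it is bounded from $\ell^{3/2}L^3$ to $L^3$.

**Tame families.** A family of subsets of a fixed ball is *tame* if it is definable in $\mathbb R_{\rm an}$, that is, globally subanalytic jointly in the point and the parameters. A "tame set" is a member of such a family, and implied constants depend only on the family. The sets $E(a,\eta)$, and all the pieces and slices of them used below, are tame. We use two published facts.

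* **(F1)** The structures $\mathbb R_{\rm an}\subset\mathbb R_{\rm an,exp}$ are o-minimal [DMM]. Hence [D] definable choice and $C^2$ cell decomposition hold. In a definable family, the numbers of cells, of connected components, and of intervals of monotonicity of a one-variable function are uniformly bounded.
* **(F2)** The volume of a member of a tame family is a function of the parameters that is definable in $\mathbb R_{\rm an,exp}$ [CLR; CM, Theorem 1.3].

The next lemma is the stationary set method of Basu, Guo, Zhang and Zorin-Kranich [BGZZ].

**Lemma 4.** For tame $E$ and $\xi\ne0$,
$$|\widehat{1_E}(\xi)|\lesssim\sup_b|E\cap\{|\xi\cdot x-b|\le1\}|.$$

*Proof.* Consider the density of the image of $1_E\,dx$ under $x\mapsto\xi\cdot x$. By (F1) and (F2), it is a sum of $O(1)$ functions $R\ge0$, each monotone on an interval and zero outside it. For each of these,
$$2\Big|\int R(b)e^{-ib}db\Big|\le\int|R(b)-R(b+\pi)|\,db\le2\sup_b\int_b^{b+\pi}R.\qquad\square$$

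**Generic jets.** Let $\mathcal P$ be a finite-dimensional affine space of trigonometric polynomials. Suppose that at each point of a definable open set $\Omega\subset\mathbb T^d$ the 4-jet map on $\mathcal P$ is onto. If $\Sigma$ is a semialgebraic set of 4-jets of codimension greater than $d$, then almost every element of $\mathcal P$ avoids $\Sigma$ on $\Omega$. Indeed, the bad pairs (point, polynomial) form a definable set of dimension less than $\dim\mathcal P$.

Trigonometric polynomials of degree at most 4 in each variable realize all 4-jets at any $k$: use polynomials in the functions $\sin(x_i-k_i)$.

## 3. The visibility inequality

**Theorem 5.** For a tame set $E$ of positive measure in $\mathbb R^2$ or $\mathbb R^3$,
$$N(E)\lesssim\log^7(2+1/|E|)\,B(E).$$

Using $N(E)\lesssim|E|^2$ when $|E|\le\eta^2$, we obtain for all $0<\eta\le1$
$$N(E)\lessapprox B(E)+\eta^4.\tag{3}$$

**Lemma 6.** Let $D\subset\mathbb R^2$ be tame, with $A=|D|>0$ and $\Lambda=\log(2+1/A)$. Uniformly in $p\in\mathbb R^2$,
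$$\iint_{[x,y]\subset D}|\det(x-p,y-p)|\,dx\,dy\gtrsim A^3\Lambda^{-6}.$$

*Proof.* By (F1), $D$ contains a cell $\{(t,z):t\in J_0,\ |z-g(t)|<h(t)\}$ of area $\gtrsim A$. We may assume that $g$ is $C^2$, that $g''$ has constant sign, and that $h$ and $|g''|$ are monotone.

Since $g$ is bounded, the interval where $|g''|\ge CA^{-2}$ has length $O(C^{-1/2}A)$. Discard it, and discard the interval where $h\le cA$. For suitable $c$ and $C$, half of the area remains.

Divide what remains into $O(\Lambda^2)$ intervals, on each of which $\delta<h\le2\delta$ for some $\delta$, and either $\lambda\le|g''|\le2\lambda$ for some $\lambda$, or $|g''|\le c'A$. One such interval $J$ has $\delta|J|\gtrsim A\Lambda^{-2}$. It suffices to prove the lower bound $(\delta|J|)^3$ for the strip
$$S=\{t\in J,\ |z-g(t)|\le\delta\}.$$
Under an affine map, the integral and the cube of the area scale by the same factor.

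*Flat case: $|g''|\le2\delta/|J|^2$ on $J$.* This includes $|g''|\le c'A$ if $c'$ is small. Then $g$ is within $\delta/4$ of its chord, so $S$ contains a parallelogram of area $\delta|J|$. Map it to the unit square. For each $x$ with $|x-p|\ge1/4$ the $y$-integral is $\gtrsim1$, which proves the bound.

*Curved case.* Now $\lambda|J|^2>\delta$. After translating and scaling we have $p=0$, $|J|=1$, $1\le|g''|\le2$ and $\delta\le1$. Put
$$x=(t,g(t)+a),\qquad y=(t+r,g(t+r)+b).$$
If $t,t+r\in J$, $|a|,|b|\le\delta/2$ and $|r|\le\sqrt\delta$, then $[x,y]\subset S$. The mean of $\det(x,y)$ over $a$ and $b$ is $W=tg(t+r)-(t+r)g(t)$. So the integral is at least $\delta^2\iint|W|\,dt\,dr$.

Let $M=\sup_J|t|\ge1/2$ and $\psi=tg'-g$. Taylor's formula gives $|W-r\psi(t)|\le Mr^2$. On some subinterval of length $1/4$ we have $|t|\ge M/2$, and so $|\psi'|=|tg''|\ge M/2$. Hence $|\psi|\ge M/32$ on a set of measure at least $1/8$.

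For such $t$ and $|r|\le\sqrt\delta/64$ we get $|W|\ge|r|/128$. One choice of sign for $r$ keeps $t+r$ in $J$. Thus $\iint|W|\gtrsim\delta$, as required. $\square$

*Proof of Theorem 5.* The planar case follows from the spatial one applied to $E\times[0,1]$. So let $E\subset\mathbb R^3$ and $\Lambda=\log(2+1/|E|)$. For $\zeta\in(-1,1)^2$ put
$$D_{\zeta,a}=\{x\in\mathbb R^2:(x,\zeta\cdot x+a)\in E\},\qquad\rho(\zeta)=\sup_a|D_{\zeta,a}|.$$
Then $|E|\lesssim\rho\lesssim1$. By (F1) and (F2) we can choose $a(\zeta)$, definably in $\zeta$ and in the parameters of $E$, so that $|D_{\zeta,a(\zeta)}|\ge\rho(\zeta)/2$. The function $a$ is $C^1$ off a closed null set.

Consider the map between six-dimensional spaces
$$\Phi(\zeta,x,y)=\big((x,\zeta\cdot x+a(\zeta)),\ (y,\zeta\cdot y+a(\zeta))\big).$$
Its Jacobian is $|\det(x+\nabla a,\,y+\nabla a)|$. Points with nonzero Jacobian are isolated in their fibres, so by (F1) each fibre contains $O(1)$ of them. If $[x,y]\subset D_{\zeta,a(\zeta)}$, then the segment joining the two points $\Phi(\zeta,x,y)$ lies in $E$. The area formula, and Lemma 6 with $p=-\nabla a(\zeta)$, give
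$$\int\rho(\zeta)^3\,d\zeta\lesssim\Lambda^6B(E).\tag{4}$$

Write $\xi=t(-\zeta,1)$, so that $d\xi=t^2\,dt\,d\zeta$. Lemma 4 and the trivial bound $|E|$ give $|\widehat{1_E}(\xi)|\lesssim\rho(\zeta)/(1+|t|)$. Put $R=|E|^{-2}$. By (4), the frequencies with $|t|\le R$ contribute $O(\Lambda^7B(E))$ to $N(E)$. Permuting coordinates covers the cube $[-R,R]^3$ up to a null set.

Outside this cube, $|\widehat{1_E}|\lesssim1/R$. By Plancherel, the remaining contribution is $\lesssim|E|/R=|E|^3\lesssim\int\rho^3$, and (4) applies again. $\square$

## 4. Proof of Theorem 1

**Lemma 7.** A tame set $F\subset[0,1]^d$ of positive measure contains a ball of radius $\gtrsim|F|$.

*Proof.* We first show that a tame set $Z$ of dimension at most $j$ is covered by $O(r^{-j})$ balls of radius $r\le1$. For $j=0$ this is (F1). For $j\ge1$, choose a grid of mesh $r$ whose $O(1/r)$ relevant hyperplanes meet $Z$ in dimension less than $j$. Apart from $O(1)$ components lying in single cubes, every point of $Z$ is within $\sqrt d\,r$ of one of these sections. The claim follows by induction.

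Applied to $\partial F$, this shows that the $r$-neighbourhood of $\partial F$ has volume $O(r)$. For $r=c|F|$ it cannot contain $F$. $\square$

The next argument is of the type used by Gressman [G].

**Lemma 8.** If $\xi_1,\dots,\xi_d$ are independent and uniform in $W\subset\mathbb R^d$, where $0<|W|<\infty$, then $|\det(\xi_1,\dots,\xi_d)|\gtrsim|W|$ with probability at least $1/(2d+2)$.

*Proof.* Take $d+1$ samples and put $\tau=|W|/(2^{d+1}(d+1))$. Suppose all $d+1$ determinants have modulus at most $\tau$, and choose $d$ samples with the largest one. By Cramer's rule the remaining sample lies in $\{\sum t_j\xi_j:|t_j|\le1\}$, which has volume at most $2^d\tau$. This event has probability at most $(d+1)2^d\tau/|W|=1/2$. The lemma follows by symmetry. $\square$

**Proposition 9.** For tame $E\subset\mathbb R^d$ and $c_d=1/(d^2+2d-2)$,
$$N(E)\lesssim|E|^{2-c_d}V(E)^{c_d}.$$

*Proof.* Write $A=|E|>0$ and $N(E)=\epsilon A^2$. Let
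$$U=\{\xi:|\widehat{1_E}(\xi)|\ge\tfrac12(2\pi)^{-d}\epsilon A\}.$$
By Plancherel, $U$ has finite measure and carries at least half of $N(E)$. Hence $|U|\ge\epsilon/(2A)$.

By Lemma 4, for each $\xi\in U$ there is a slab $S_\xi=\{|\xi\cdot x-b(\xi)|\le1\}$ with $|E\cap S_\xi|\gtrsim\epsilon A$. We may take $b$ rational-valued and measurable.

Put $U_x=\{\xi\in U:x\in S_\xi\}$. Then $\int_E|U_x|\,dx\ge2\mu A$, where $\mu=c\epsilon|U|\gtrsim\epsilon^2/A$. Consequently
$$\int_{\{x\in E:\ |U_x|\ge\mu\}}|U_x|^d\,dx\ge\mu^dA.$$
Apply Lemma 8 to each of these sets $U_x$ and use Fubini's theorem:
$$\int_{U^d\cap\{|\det|\ge c'\mu\}}|E\cap S_{\xi_1}\cap\dots\cap S_{\xi_d}|\,d\xi_1\cdots d\xi_d\gtrsim\mu^dA.$$
So some parallelepiped $P=\bigcap_jS_{\xi_j}$ satisfies
$$|P|\lesssim\mu^{-1}\lesssim\epsilon^{-2}A,\qquad|E\cap P|\gtrsim\epsilon^dA.$$
Map $P$ to the unit cube and apply Lemma 7. Since an ellipsoid contains a box of comparable volume,
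$$V(E)\gtrsim|E\cap P|^d|P|^{1-d}\gtrsim\epsilon^{d^2+2d-2}A.\qquad\square$$

**The lower bound on $I$.** Let $w$ be admissible at $k$, with matrix $T$. For small fixed $c$, absolute convergence of the Taylor series gives $|\omega(k+Tx)-\omega(k)|\lesssim\beta$ on the box $R=\{|x_i|\le c\beta^{w_i}\}$. Take $k_0=k$ and all $\alpha_j=\omega(k)$, and restrict to $k_1,k_2\in k+\frac12TR$. This gives
$$I(\beta)\gtrsim\beta^{2|w|-3}.\tag{5}$$
Thus $2+\gamma^*\le2\kappa$.

**The size of the largest box.** Put
$$V_\eta=\sup_aV(E(a,\eta)),\qquad\kappa'=\liminf_{\eta\to0}\frac{\log V_\eta}{\log\eta}.$$
The boxes just constructed show that $\kappa'\le\kappa$, and clearly $\theta\le\kappa'$.

Choose $\eta_l\to0$ and boxes in $E(a_l,\eta_l)$ of volume $\eta_l^{\kappa'+o(1)}$. Let them have centres $k_l$, orthonormal frames $O_l$, and half-sides $\eta_l^{w_{l,i}}$. After shrinking by a fixed factor, $w_{l,i}\ge0$. Pass to a subsequence with $(k_l,O_l,w_l)\to(k,O,w)$. Then $|w|=\kappa'$.

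Suppose $\nu\ne0$ and $w\cdot\nu<1$. Choose $\tau>0$ with $w\cdot\nu+\tau|\nu|<1$, and shrink the boxes by the factor $\eta_l^\tau$. On the smaller boxes, $f_l(x)=\omega(k_l+O_lx)-a_l$ is within $O(\eta_l)$ of its Taylor polynomial of a fixed degree $\ge\max(|\nu|,1/\tau)$. Equivalence of norms on polynomials of that degree gives
$$|\partial^\nu f_l(0)|\lesssim\eta_l^{\,1-w_l\cdot\nu-\tau|\nu|}\to0.$$
So $w$ is admissible at $k$, with matrix $O$. Hence $\kappa'=\kappa$ and the infimum is attained.

**Conclusion.** Proposition 9 now gives $N(E(a,\eta))\lesssim\eta^t$ for every $t<2\theta+c_d(\kappa-\theta)$. This threshold is at most 3, because $\theta\le1$ and $\kappa\le d/2$. By (1), $I(\beta)\lessapprox\beta^{t-3}$. $\square$

**Example: the hyperplane criterion fails without (L).** Let $\omega=\sin^2k_1+\sin^4k_2+\sin^4k_3$. Van der Corput's lemma gives $|\int e^{it\omega}|\lesssim(1+|t|)^{-1}$. Hence $|E(a,\eta)|\lessapprox\eta$, and $\omega$ is semi-dispersive.

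A sum $\sum_{j=1}^3f_j(k_j)$ of nonconstant periodic functions is constant on no plane. Indeed, on $k_1=ak_2+bk_3+c$ the mixed derivative forces $ab=0$, and then $f_2$ or $f_3$ is constant. But $(\frac12,\frac14,\frac14)$ is admissible, so $\omega$ does not suppress crossings.

**Corollary.** The hyperplane criterion holds whenever $d\ge3$ and all critical points are isolated with Hessian of rank at least 2.

This covers $\sin^2k_1+\sin^2k_2+\sin^4k_3$, which violates (L).

*Proof.* Stationary phase in two variables gives $|\int e^{it\omega}|\lesssim(1+|t|)^{-1}$, so $\omega$ is semi-dispersive. Suppose $w$ is admissible at $k$, with $|w|=1$ and all $w_i<1$. Then $k$ is critical. The rank condition gives $i\ne j$ with $w_i+w_j\ge1$, so some $w_l=0$. No monomial $x_l^ax_p$ then occurs, for any $a\ge0$ and any index $p$. So the $x_l$-axis consists of critical points, a contradiction. $\square$

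## 5. Proof of Theorem 2

Put $n=\max(m,4)$ and $E=E(a,\eta)$. By (1), it suffices to prove $N(E)\lessapprox\eta^{2+2/n}$.

By compactness there is $0<c_0<1/2$ with the following property. For all $k$ and unit $u$ there are a unit $v\perp u$ and $1\le j\le m$ such that
$$|(v'\cdot\nabla)^j\omega(k')|\ge c_0\quad\text{whenever }|k'-k|,\ |v'-v|\le c_0.$$
Consider a segment of length $b$ within distance $c_0$ of $k$, with direction within $c_0$ of $v$. Taking a $j$-th finite difference shows that on this segment
$$\operatorname{osc}\omega\gtrsim b^n.\tag{6}$$

**Decomposition.** Summing (L) over dyadic shells gives $|\{|\nabla\omega|\le s\}|\lesssim s^3\log^p(2/s)$. For a fixed large $C_1$, the part of $E$ where $|\nabla\omega|\le C_1\sqrt\eta$ therefore has measure $\lessapprox\eta^{3/2}$, and so $N\lessapprox\eta^3$ for this part.

The rest is a union of $O(\log(2/\eta))$ sets
$$E_s=E\cap\{s<|\nabla\omega|\le2s\},\qquad C_1\sqrt\eta\le s\lesssim1.$$
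Cover $E_s$ by grid cubes $q$ of side $c_1s$, with $c_1$ small. On these cubes $|\nabla\omega|\le3s$, so their number is $\lessapprox s^{3-d}$.

Fix $q$ and $k\in q\cap E_s$. Let $u=\nabla\omega(k)/|\nabla\omega(k)|$ and choose $v$ as above. With $r=\sqrt d\,c_1s$, the cube lies in the region
$$\{k+tv+zu+y:\ |t|,|z|,|y|\le r,\ y\perp u,v\}.$$
For small $c_1$, this region is within distance $c_0$ of $k$, and on it $|\nabla\omega-\nabla\omega(k)|\le c_0s/10$. For large $C_1$ we have $\pm(\omega-a)>0$ at $z=\pm r$.

So for each $y$, the set $\{\omega=a\}$ is an analytic graph $z=g(t)$ over $[-r,r]$, with $|g'|\le c_0/5$. The planar slice $D$ of $E_s\cap q$ at $y$ lies in $\{|z-g(t)|\le2\eta/s\}$.

**Counting segments in a slice.** For an interval $J$, let $e(J)$ be the largest distance between $g$ and its chord over $J$. On the chord, $|\omega-a|\le3s\,e(J)$. Thus (6) gives
$$|J|^n\lesssim s\,e(J).\tag{7}$$

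Suppose a segment in $D$ projects onto an interval $J$ with $\ell\le|J|\le2\ell$. Then $e(J)\le4\eta/s$, so $\ell^n\lesssim\eta$. By the mean value theorem for second differences, $J$ meets
$$Z_\ell=\{t:|g''(t)|\le32\eta/(s\ell^2)\}.$$
By (F1), $Z_\ell$ has $O(1)$ components. For a component of length $b$, (7) gives $b^{n-2}\ell^2\lesssim\eta$. Since $n\ge4$,
$$(b\ell)^{n-2}\lesssim\eta\,\ell^{n-4}\lesssim\eta^{2(n-2)/n}.$$
The possible pairs of endpoints of $J$ therefore have measure $\lesssim\sum\ell(b+\ell)\lesssim\eta^{2/n}$.

Sum over dyadic $\ell\ge\eta$. Shorter intervals contribute $O(\eta)$. Including the two $z$-coordinates gives
$$B(D)\lessapprox(\eta/s)^2\eta^{2/n}.$$

**Summation.** By (3), $N(D)$ obeys the same bound. The first inequality in (2) gives $N(E_s\cap q)\lessapprox s^{2d-6}\eta^{2+2/n}$. The second gives
$$N(E_s)\lessapprox(s^{3-d}s^{d-3})^2\eta^{2+2/n}=\eta^{2+2/n}.$$
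Summing over $s$ proves the upper bound.

**Optimality.** Fix $n\ge4$. On $\mathbb T^2$ put
$$F=\sin x_1+\sin^nx_2+(2-\cos x_1-\cos x_2)^nP,$$
where $P$ is a trigonometric polynomial of degree at most 4 in each variable. Away from the origin, the 4-jet of $F$ is a surjective function of $P$. Each of the following conditions has codimension at least 3:

* $F=0$ and $\nabla F=0$;
* $\nabla F=0$ and $\det D^2F=0$;
* $(v\cdot\nabla)^jF=0$ for $j=1,\dots,4$ and some unit $v$.

Choose $P$ so that none of them occurs away from the origin. At the origin, $F=\sin x_1+\sin^nx_2+O(|x|^{2n})$. So $F$ is Morse, $0$ is a regular value, and at every point each direction has a nonzero derivative of order between $1$ and $n$.

Let $\omega=F(x_1,x_2)\,h$, where $h=d+\sum_{j\ge3}\cos x_j>0$. At a critical point we have $\nabla F=0$, hence $F\ne0$, hence $\nabla h=0$. The Hessian is then block diagonal and invertible, so $\omega$ is Morse.

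Through each of its points, a hyperplane contains a line parallel to the $(x_1,x_2)$-plane. Thus $m\le n$. The hyperplane $x_1=0$ at the origin shows that $m=n$. Finally, $(1,1/n,0,\dots,0)$ is admissible at the origin, and (5) gives $I(\beta)\gtrsim\beta^{2/n-1}$. $\square$

## 6. Proof of Theorem 3

Let $d=3$ and
$$\mathcal K=\nabla\omega^{\mathsf T}\operatorname{adj}(D^2\omega)\nabla\omega.$$
At a regular point, $\mathcal K/|\nabla\omega|^2$ is the determinant of the form $D^2\omega$ restricted to $(\nabla\omega)^\perp$.

**Proposition 10.** If $F\subset E=E(a,\eta)$ is tame and $|E\setminus F|\lesssim\eta^{3/2}$, then
$$N(E)\lessapprox\eta^3+\eta^2\int_F|\mathcal K|^{-1/2}.$$

*Proof.* We have $N(E\setminus F)\lesssim\eta^3$. By (3), it suffices to show that whenever $\mathcal K(x)\ne0$,
$$|\{h:[x,x+h]\subset E\}|\lessapprox\eta^2|\mathcal K(x)|^{-1/2}.$$
For such $h$, the function $t\mapsto\omega(x+th)-a$ is holomorphic and bounded in a fixed disc $|t|\le2r_0\le1$. It has modulus at most $\eta$ on $[0,1]$. On $[0,r_0]$ it is within $\eta$ of a Taylor polynomial of degree $O(\log(2/\eta))$. Markov's inequality for polynomials therefore gives
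$$|\nabla\omega(x)\cdot h|\le\eta',\qquad|D^2\omega(x)(h,h)|\le\eta',\qquad\text{where }\eta\le\eta'\lessapprox\eta.$$

The first condition confines $h$ to a slab of width $2\eta'/|\nabla\omega|$. On each plane parallel to the slab, $D^2\omega(h,h)$ is a quadratic polynomial whose quadratic part has determinant $\delta=\mathcal K/|\nabla\omega|^2$. We claim that the second condition cuts out area $\lessapprox\eta'|\delta|^{-1/2}$ in the bounded range of $h$.

If $\delta>0$, the region is an elliptic annulus or ellipse, of area $O(\eta'\delta^{-1/2})$.

If $\delta<0$, the polynomial is $l_1l_2-c$. Here $l_1,l_2$ are affine, with bounded gradients and Jacobian $2|\delta|^{1/2}$. For fixed $l_1$, the allowed values of $l_2$ have measure $\lesssim\min(1,\eta'/|l_1|)$. Integrating over an $l_1$-interval of bounded length proves the claim.

Multiplying the area by the width of the slab finishes the proof. $\square$

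If $f\not\equiv0$ is analytic, then $|\{x\in Q:|f|\le\eta^M\}|\lesssim\eta^2$ for some large fixed $M$. We may therefore remove finitely many such sets when choosing $F$.

### The upper bound in (a)

Put
$$c_j=\cos k_j,\quad b=c_1+c_2+c_3=3-\omega,\quad c=c_3,\quad\sigma=b-c,\quad P=c_1c_2.$$
The following four functions are affine in $P$ for fixed $b$ and $c$:
$$l_1=\sigma^2-4P,\qquad l_2=1-\sigma+P,\qquad l_3=1+\sigma+P,\qquad l_4=(1-bc)P+c\sigma.$$
We have $l_1=(c_1-c_2)^2$ and $l_2l_3=(1-c_1^2)(1-c_2^2)$. Also
$$\mathcal K=\sum_{\rm cyc}(1-c_1^2)c_2c_3=l_4.$$
Let $F$ be the part of $E(a,\eta)$ where all $|l_i|\ge\eta^M$. The change of variables $k\mapsto(b,c,P)$ has bounded multiplicity, so
$$\int_F|\mathcal K|^{-1/2}\lesssim\int_{|3-b-a|\le\eta}J(b)\,db,\qquad J(b)=\int\frac{dc}{\sqrt{1-c^2}}\int\frac{dP}{|l_1l_2l_3l_4|^{1/2}}.$$
Here $c$ and $P$ range over attainable values with all $|l_i|\ge\eta^M$. By the symmetry $c_j\mapsto-c_j$, we may assume $0\le b\le3$.

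The numbers $r_{ij}=l_i'l_j-l_il_j'$, with derivatives taken in $P$, do not depend on $P$. Since
$$\frac{r_{ij}}{l_il_j}=\frac{l_i'}{l_i}-\frac{l_j'}{l_j},$$
we have $\int|l_il_j|^{-1}dP\lessapprox|r_{ij}|^{-1}$. By Cauchy–Schwarz, the inner integral in $J$ is $\lessapprox G^{-1/2}$, where
$$G=\max(|r_{12}r_{34}|,\,|r_{13}r_{24}|).$$
Direct expansion gives
$$r_{12}=-(\sigma-2)^2,\qquad r_{34}=-(b+1)\big(1-(b+1)c+c^2\big),$$
$$r_{13}=-(\sigma+2)^2,\qquad r_{24}=(b-1)\big(1-(b-1)c+c^2\big).$$
Now $\sigma\ge-1$ and $1-(b-1)c+c^2\ge(3-b)(1+b)/4$. Hence
$$G\gtrsim|b-1|\,(3-b).$$

*If $|b-1|\ge1/2$:* we have $c\ge b-2$, so $\int(1-c^2)^{-1/2}dc\lesssim\sqrt{3-b}$. Thus $J(b)\lessapprox1$.

*If $|b-1|<1/2$:* we have $r_{12}r_{34}=2(1-c^2)^2+O(|b-1|)$. Therefore $G\gtrsim(1-c^2)^2+|b-1|$, and
$$J(b)\lessapprox\int_0^\pi(\sin^4\varphi+|b-1|)^{-1/2}d\varphi\lesssim|b-1|^{-1/4}.$$

In both cases $J(b)\lessapprox\Delta(3-b)^{-1/4}$. Proposition 10 yields
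$$N(E(a,\eta))\lessapprox\eta^3(\eta+\Delta(a))^{-1/4},\tag{8}$$
and (1) gives the upper bounds in (a).

For $\omega_{\rm nn}$ in $d\ge4$, slice by fixing $y=(k_4,\dots,k_d)$. By (2), Cauchy–Schwarz and (8),
$$N(E(a,\eta))\lessapprox\eta^3\int\Delta\Big(a-\sum_{j\ge4}(1-\cos k_j)\Big)^{-1/4}dy\lesssim\eta^3,$$
because $\sup_\lambda\int_0^{2\pi}|\cos t-\lambda|^{-1/4}dt<\infty$. Hence $I(\beta)\lessapprox1$.

### The lower bounds in (a) and (b)

Suppose that
$$\omega(k+Tx)=\omega(k)\pm q(x)+O(|x|^j),\qquad q=x_1^2+x_2^2-x_3^2.$$
For $\omega_{\rm nn}$ this holds at $k=(0,0,\pi)$ with $j=4$. By the Morse inequalities every Morse function on $\mathbb T^3$ has a saddle, where it holds with $j=3$.

Let $\beta$ be small and $r=\beta^{1/j}$. Consider
$$x=(\rho\cos\varphi,\rho\sin\varphi,\rho+u),\qquad y=(\rho'\cos\varphi',\rho'\sin\varphi',\rho'+u'),$$
with $\rho,\rho'\in[r,2r]$, $|u|,|u'|\le\beta/r$ and $|\varphi-\varphi'|\le\sqrt\beta/r$. Then $q(x)$, $q(y)$, $q(x-y)$ and the Taylor remainders are all $O(\beta)$. These pairs have measure
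$$\gtrsim(r\beta)^2\sqrt\beta/r=r\beta^{5/2}.$$
Take $k_0=k$, $k_1=k+Tx$, $k_2=k+Ty$ and all $\alpha_i=\omega(k)$. This gives $I(\beta)\gtrsim\beta^{1/j-1/2}$, which is $\beta^{-1/4}$ for $j=4$ and $\beta^{-1/6}$ for $j=3$.

### The upper bound in (b)

We claim that almost every polynomial in the statement is Morse and has the following two properties.

* **(G1)** At each regular point, the restriction of $\mathcal K$ to the level surface has nonzero 2-jet.
* **(G2)** At each saddle, the quadratic and cubic Taylor terms $P_2,P_3$ satisfy $dP_2\wedge dP_3\ne0$ on $\{P_2=0\}\setminus\{0\}$.

By §2, it suffices to check that each failure has codimension at least 4.

Being a critical point is three conditions, and degeneracy is one more. Failure of (G2) at a given point of the projective conic $P_2=0$ is two linear conditions on $P_3$. So failure somewhere on the conic is at least one more condition.

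For (G1), write the level surface as the graph of a function $\phi$. Its derivatives of orders 1 to 4 depend submersively on the 4-jet of $\omega$. On the surface, $\mathcal K$ is a nonvanishing multiple of $K=\det D^2\phi$.

* If $\phi_{11}\ne0$, the equations $K=\partial_1K=\partial_2K=\partial_2^2K=0$ successively determine $\phi_{22},\phi_{122},\phi_{222},\phi_{2222}$. The case $\phi_{22}\ne0$ is symmetric.
* Otherwise $K=0$ forces $D^2\phi=0$, which is three conditions. The Hessian determinant of the cubic term must also vanish identically, which is at least one more.

This proves the claim. Fix such an $\omega$. Let $F$ be $E(a,\eta)$ with the set $\{|\mathcal K|\le\eta^M\}$, for $M$ large, and the $\sqrt\eta$-balls about the critical points removed.

Near a regular point, (G1) gives coordinates $(\omega,y_1,y_2)$ in which $|\partial_{y_1}^j\mathcal K|\gtrsim1$ for some $j\le2$. Then $|\{y_1:|\mathcal K|\le\tau\}|\lesssim\tau^{1/2}$. By compactness, the complement of fixed neighbourhoods of the critical points contributes $\lessapprox\eta$ to $\int_F|\mathcal K|^{-1/2}$.

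Now translate a critical point to $0$, and subtract a constant so that $\omega(0)=0$. With $H=D^2\omega$, Euler's identity gives
$$\frac{\mathcal K}{\det H}=\nabla\omega^{\mathsf T}H^{-1}\nabla\omega=2P_2+2x\cdot\nabla P_3-D^2P_3(x,x)+O(|x|^4)=2\omega-2P_3+O(|x|^4).$$
Fix a small dyadic annulus $r\le|x|\le2r$. On it, the measure $dS/|\nabla\omega|$ on the level set $\{\omega=b\}$ has mass $O(r)$. Let $J_r(b)$ be the integral of $|\mathcal K|^{-1/2}$ against this measure, and let $C$ be large.

*If $|b|\ge Cr^3$:* then $|\mathcal K|\gtrsim|b|$, so $J_r(b)\lesssim r|b|^{-1/2}\lesssim|b|^{-1/6}$.

*If $|b|<Cr^3$:* the level set misses the annulus unless the critical point is a saddle. In that case, after the scaling $x=ry$, it is $O(r)$-close in $C^2$ to the cone $P_2=0$. On it,
$$\frac{\mathcal K}{2r^3\det H}=\frac b{r^3}-P_3(y)+O_{C^2}(r).$$
By (G2), the tangential gradient of this function is bounded below. Hence $J_r(b)\lesssim r\cdot r^{-3/2}\lesssim|b|^{-1/6}$.

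Sum over the $O(\log(2/\eta))$ annuli and integrate over a $b$-interval of length $2\eta$. This gives $\int_F|\mathcal K|^{-1/2}\lessapprox\eta^{5/6}$. By Proposition 10, $N(E(a,\eta))\lessapprox\eta^{17/6}$, and (1) gives $I(\beta)\lessapprox\beta^{-1/6}$. $\square$

## References

[BGZZ] S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, *A stationary set method for estimating oscillatory integrals*, arXiv:2103.08844.

[BJVW] M. Balko, V. Jelínek, P. Valtr, B. Walczak, *On the Beer index of convexity and its variants*, arXiv:1412.1769.

[C] T. Chen, *Localization lengths and Boltzmann limit for the Anderson model at small disorders in dimension 3*, J. Stat. Phys. 120 (2005).

[Ch] Y. Chen, *Uniform resolvent estimates for the discrete Schrödinger operator in higher dimensions*, arXiv:2608.25458.

[CLR] G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000).

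[CM] R. Cluckers, D. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. 156 (2011).

[CS] J.-C. Cuenin, R. Schippa, *Fourier transform of surface-carried measures of two-dimensional generic surfaces and applications*, arXiv:2107.13400.

[D] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[DMM] L. van den Dries, A. Macintyre, D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. 140 (1994).

[ES] L. Erdős, M. Salmhofer, *Decay of the Fourier transform of surfaces with vanishing curvature*, arXiv:math-ph/0604039.

[ESY] L. Erdős, M. Salmhofer, H.-T. Yau, *Quantum diffusion for the Anderson model in the scaling limit*, arXiv:math-ph/0502025.

[G] P. Gressman, *On multilinear determinant functionals*, Proc. Amer. Math. Soc. 139 (2011).

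[IM] I. Ikromov, D. Müller, *Fourier Restriction for Hypersurfaces in Three Dimensions and Newton Polyhedra*, Princeton University Press, 2016.

[L] J. Lukkarinen, *Asymptotics of resolvent integrals: the suppression of crossings for analytic lattice dispersion relations*, arXiv:math-ph/0604049.

[T] K. Taira, *Uniform resolvent estimates for the discrete Schrödinger operator in dimension three*, arXiv:2005.09366.

[TVV] T. Tao, A. Vargas, L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).
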